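\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[The support of harmonic measure on transitive graphs]{The Support of Harmonic Measure on Transitive Graphs of Large Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a vertex transitive graph of bounded degree whose diameter $D$ is at least a fixed power of $|G|$.
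We prove that the harmonic measure of any set, from any vertex, is carried by $O(|G|/D^{0.43})$ vertices, up to a polynomially small error.
The exponent does not depend on the degree or on the power.
This establishes a conjecture of Benjamini and Yadin, who predicted $o(|G|)$.
For tori and for boxes in $\Z^d$ we identify the optimal exponent: in the worst case $n^{s_d+o(1)}$ sites are needed, where $n$ is the side length and $s_d$ is the supremum of the Hausdorff dimensions of harmonic measures in $\R^d$.
In particular, $n^{1+o(1)}$ sites suffice for every planar set, connected or not.
Both results come from a transfer principle that turns any universal bound on the dimension of Euclidean harmonic measure into a moment inequality on periodic graphs.
\end{abstract}

\maketitle

\section{Introduction}

Run a simple random walk on a graph from a vertex $y$, and stop it when it first visits a set $S$.
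The law $h_{y,S}$ of the stopping point is the {\em harmonic measure} of $S$ from $y$.
This note asks how many vertices are needed to carry nearly all of it.

For Brownian motion the corresponding quantity is the dimension of harmonic measure, that is, the least Hausdorff dimension of a set of full measure.
Write $s_k=k-b_k$ for its supremum over all bounded domains in $\R^k$.
Jones and Wolff \cite{JW} proved that $b_2=1$.
For $k\geq 3$, Bourgain \cite{Bo} proved that $b_k>0$ and Wolff \cite{Wo} that $b_k<1$.
The lower bounds obtained by Bourgain's method decay very fast with $k$, see \cite{ABG}.
Two recent preprints \cite{Gap,Drop} show that $b_\infty:=\inf_k b_k$ is in fact positive, and by \cite[Theorem 1.1]{Drop},
\begin{equation}\label{eqn: binf}
b_\infty\geq 1-e^{-2}>0.864 .
\end{equation}

Less is known for random walks.
For subsets of a box of side $n$ in $\Z^d$, Benjamini \cite{B97} showed that $o(n^d)$ sites carry most of the harmonic measure.
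Bolthausen and M\"unch-Berndl \cite{BM} discretized Bourgain's proof and improved this to $n^{d-\delta(d)}$ for some small $\delta(d)>0$.
For connected sets in $\Z^2$, Lawler \cite{La} proved an analogue of Makarov's theorem.

\subsection{Transitive graphs}

Benjamini and Yadin \cite{BY} studied harmonic measure on expanders, and made a conjecture about the opposite regime.
For vertex transitive graphs $G_n$ of bounded degree, with $|G_n|\to\infty$ bounded by a fixed power of the diameter, they predicted that the harmonic measure of any set from a fixed vertex is supported on $o(|G_n|)$ vertices.
They suggested combining \cite{B97} with the structure theorem of \cite{BFT}.

Our first main result, Theorem \ref{thm: transitive}, proves this conjecture with a power saving whose exponent is an absolute constant.
If $D$ is the diameter and $\beta<b_\infty/2$, then all but $O(D^{-c})$ of the harmonic measure lies on $O(|G|D^{-\beta})$ vertices.
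By \eqref{eqn: binf} one may take $\beta=0.43$.
The preprints \cite{Gap,Drop} are needed only to make the exponent absolute.
With Bourgain's theorem in their place, the same proof gives the conjecture with an exponent depending on the bounds for the degree and the volume.

\subsection{Tori and $\Z^d$}

Our second main result is that on $(\Z/n\Z)^d$ and on boxes in $\Z^d$ the optimal exponent is exactly the Euclidean one, $s_d$.
See Theorem \ref{thm: torus} and Corollary \ref{cor: Zd}.
For $d=2$ this is a discrete Jones--Wolff theorem: $n^{1+o(1)}$ sites suffice for an arbitrary set.
For $d\geq3$, $O(n^{d-0.864})$ sites always suffice, while some sets require $n^{d-1+c}$ sites.
The upper bounds apply in particular to the sites at which a diffusion limited aggregate is likely to grow.
They do not improve the known bounds on its growth rate.

\subsection{From the continuum to graphs}

These results do not follow by simply discretizing the Euclidean ones.
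A bound on Hausdorff dimension concerns a sequence of scales that depends on the domain and on the point, whereas on a graph the scale is prescribed and the set changes with it.
The difference is real, since harmonic measure in $\R^k$ can have packing dimension $k$ \cite{GM}.

We therefore work with the Green function rather than the measure.
By compactness, near a typical point and below a typical scale there is soon a scale at which the Green function has decayed no faster than the Euclidean exponent allows.
These steps are concatenated as in the Katznelson--Weiss proof of the ergodic theorem \cite{KW}.
The resulting estimate is then bootstrapped to a moment inequality, Theorem \ref{thm: moment}, on any periodic graph.
For transitive graphs, we use the structure theorem of Tessera and Tointon \cite{TT} to find a periodic quotient whose fibers have diameter $O(\sqrt D)$, and an energy estimate to return from the quotient.

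\section{Preliminaries and notation}

\subsection{Notation}

A {\em network} is a graph with symmetric conductances $c(x,y)$.
Its Laplacian is $\Delta u(x)=\sum_y c(x,y)(u(y)-u(x))$.
A plain graph has unit conductances.
For the random walk $(X_t)_t$ we write $T_S$ for the hitting time of $S$, and $h_{y,S}(x)=\PP_y[T_S<\infty,\ X_{T_S}=x]$.
The set $S$ is always non-empty.

A {\em crystal} of dimension $k\geq2$ is a connected, locally finite network $\LL$ on which $\Z^k$ acts freely, preserving conductances and with finitely many orbits.
We place it in $\R^k$ by its standard harmonic realization \cite{KS}, which is constructed as follows.
Identify $\LL$ with $\Z^k\times T$ for a finite set $T$.
The Laplacian of the first coordinate is periodic with mean zero, so adding a periodic function makes this coordinate harmonic.
After an invertible linear change we obtain $\Phi:\LL\to\R^k$ such that $\Delta\Phi=0$ and the periodic matrix
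$$ Q(x)=\tfrac12\sum_y c(x,y)\,(\Phi(y)-\Phi(x))^{\otimes2} $$
has mean $I$.
Let $\chi$ be a periodic matrix-valued solution of $\Delta\chi=I-Q$.

We write $|x-y|=|\Phi(x)-\Phi(y)|$ and $B(x,r)=\{y:|x-y|<r\}$.
All radii are assumed to exceed a large constant, so $|B(x,r)|$ is comparable to $r^k$.
Given $u:\LL\to[0,\infty)$, put
$$ \omega=\Delta u \qquad\text{and}\qquad a(x,r)=\frac1{|B(x,r)|}\sum_{y\in B(x,r)}u(y). $$
The function $u$ is {\em subharmonic} on a set if $\omega\geq0$ there, and we then regard $\omega$ as a measure.
In sums weighted by $\omega$, terms of zero weight are omitted.
Constants $C,c>0$ may change from line to line. Unless stated otherwise, they depend only on $\LL$.

We use the same notation in $\R^k$, with integrals in place of sums and with $\omega$ the Riesz measure of $u$.
Lemma \ref{lem: basic} and Section \ref{sec: moment} hold there too, with the same proofs and, by scaling, for all positive radii.

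\subsection{Basic facts about subharmonic functions}

The facts in this subsection are standard, or follow quickly from classical potential theory \cite{PS}.

Let $\varphi\in C_c^\infty(\R^k)$, fix $x_0$ and $r$, and write $\hat x=(\Phi(x)-\Phi(x_0))/r$.
By Taylor's formula, the function $\varphi(\hat x)+r^{-2}\tr(\chi(x)\nabla^2\varphi(\hat x))$ has Laplacian $r^{-2}(\Delta\varphi)(\hat x)+O(r^{-3})$.
Summation by parts gives
\begin{equation}\label{eqn: test}
\sum_x\omega(x)\varphi(\hat x)=r^{-2}\sum_xu(x)(\Delta\varphi)(\hat x)+O\Big(r^{-2}\sum_{x\in U}|\omega(x)|+r^{-3}\sum_{x\in U}u(x)\Big),
\end{equation}
where $U$ consists of the vertices with $\hat x\in\operatorname{supp}\varphi$ and their neighbors.

\begin{lem}\label{lem: basic}
Let $u\geq0$ be subharmonic on $B(x,2r)$. Then
\begin{equation}\label{eqn: mass}
\omega(B(x,r))\leq Cr^{k-2}a(x,2r).
\end{equation}
If $\rho\leq r$ and $B(y,\rho)\subset B(x,r)$, then
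\begin{equation}\label{eqn: harnack}
a(x,r)\leq C\big(a(y,\rho)+r^2\rho^{-k}\omega(B(x,2r))\big).
\end{equation}
\end{lem}

\begin{proof}
For \eqref{eqn: mass}, apply \eqref{eqn: test} with $\varphi\geq0$ equal to $1$ on the unit ball and supported in the ball of radius $3/2$.
In the error term use $\omega(z)\leq C\sum_{z'\sim z}u(z')$.

For \eqref{eqn: harnack}, let $f$ be harmonic on $B=B(x,2r)$ and equal to $u$ outside $B$.
Then $f-u=\sum_{z\in B}\mathcal G(\cdot,z)\omega(z)\geq0$, where $\mathcal G$ is the Green function of $B$.
The function $|\Phi-\Phi(x)|^2+2\tr\chi$ has Laplacian $2k$, so $\sum_{z'}\mathcal G(z',z)\leq Cr^2$.
Hence $\sum_B(f-u)\leq Cr^2\omega(B)$.
A crystal satisfies the Harnack inequality \cite{De}, so
$$ a(x,r)\leq\max_{B(x,r)}f\leq C\min_{B(x,r)}f\leq\frac{C}{|B(y,\rho)|}\sum_{B(y,\rho)}\big(u+(f-u)\big). \qedhere $$
\end{proof}

A ball of radius $r$ splits into boundedly many sets of diameter less than $r/4$.
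So for every measure $\omega$,
\begin{equation}\label{eqn: cover}
\sum_{y\in B(x,r)}\frac{\omega(y)}{\omega(B(y,r/4))}\leq C .
\end{equation}

The constant $b_k$ enters our upper bounds only through the next lemma.

\begin{lem}\label{lem: euclid}
Let $\alpha>2-b_k$. Let $v\geq0$ be subharmonic on an open subset of $\R^k$, with Riesz measure $\mu$, and let $K$ be a compact subset of this open set.
Suppose that the mean of $v$ over $B(z,\rho)$ is $O(\rho^\alpha)$ as $\rho\to0$, uniformly in $z\in K$.
Then $\mu(K)=0$.
\end{lem}

\begin{proof}
We have $v=0$ on $K$, and $\mu(B(z,\rho))=O(\rho^{k-2+\alpha})$ for $z\in K$ by \eqref{eqn: mass}.
So $\mu|_K$ vanishes on all sets of dimension less than $k-2+\alpha$.
Since $k-2+\alpha>s_k$, it suffices to show that $\mu|_K$ is absolutely continuous with respect to the harmonic measure of some bounded domain.

After splitting $K$, we may assume that $K\subset\frac13B$ for a ball $B$ whose closure lies in the domain of $v$.
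The Riesz decomposition is $v=f-\mathcal G_B\mu$, where $f\geq0$ is harmonic on $B$ and $\mathcal G_B\mu$ is the Green potential of $\mu|_B$.
The reduced function of $f$ on $\frac12\overline B$ is the Green potential of a measure $\sigma$ on the sphere $\partial(\frac12B)$.
Thus $\mathcal G_B\mu=f=\mathcal G_B\sigma$ on $K$, and therefore $\mu|_B$ and $\sigma$ have the same balayage onto $K$ in $B$.

The measure $\mu|_K$ does not charge the polar set of irregular points of $K$, so the balayage of $\mu|_B$ dominates $\mu|_K$.
The balayage of $\sigma$ is a mixture of harmonic measures of the outer component of $B\setminus K$, restricted to $K$.
These harmonic measures are mutually absolutely continuous, which gives the claim.
\end{proof}

\section{Decay of a subharmonic function at a typical point}\label{sec: moment}

\begin{lem}\label{lem: one step}
Let $\alpha>2-b_k$ and $\delta>0$. The following holds for all large $m$.
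Call a scale $r$ {\em steep} at $x$ if
$$ a(x,2^{-i}r)<2^{-\alpha i}a(x,r)\qquad\text{for all }1\leq i\leq m. $$
If $r\geq4^m$ and $u\geq0$ is subharmonic on $B(x_0,4r)$, then
$$ \omega\{x\in B(x_0,r):\ r\text{ is steep at }x\}\leq\delta\,\omega(B(x_0,4r)). $$
\end{lem}

\begin{proof}
Suppose that there are counterexamples along a sequence $m\to\infty$. We omit the index $m$.
Let $Z$ be the set on the left-hand side, which is then non-empty, and normalize so that $a(x_0,2r)=1$.
For $x\in Z$ we have $a(x,r)\leq C$, and so
\begin{equation}\label{eqn: steep}
a(x,2^{-i}r)\leq C2^{-\alpha i}\qquad(1\leq i\leq m).
\end{equation}
By \eqref{eqn: mass},
\begin{equation}\label{eqn: doubling}
r^{2-k}\omega(B(x_0,4r))\leq\delta^{-1}r^{2-k}\omega(Z)\leq C\delta^{-1}.
\end{equation}

Push the measures $r^{-k}u$, $r^{2-k}\omega$ and $r^{2-k}\omega|_Z$ forward by $x\mapsto\hat x$.
Along a subsequence they converge vaguely on $B(0,2)\subset\R^k$ to measures $v$, $\mu$ and $\nu\leq\mu$.
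By \eqref{eqn: test}, $\Delta v=\mu$, so $v$ is a non-negative subharmonic function.
Each point of the compact set $K=\operatorname{supp}\nu\subset\overline{B(0,1)}$ is a limit of points $\hat x$ with $x\in Z$.
Passing to the limit in \eqref{eqn: steep}, we see that $K$ satisfies the hypothesis of Lemma \ref{lem: euclid}.
Hence $\nu=0$, and \eqref{eqn: doubling} gives $r^{2-k}\omega(B(x_0,4r))\to0$.

Now fix $i$ and apply \eqref{eqn: harnack} to $B(x,2^{-i}r)\subset B(x_0,2r)$, with $x\in Z$.
We obtain $1\leq C2^{-\alpha i}+o(1)$, which is false if $i$ is large.
\end{proof}

It is convenient to follow the mean of $u$ and the mass of $\omega$ together. Put
$$ w(x,r)=r^{2-k}\omega(B(x,20r))\qquad\text{and}\qquad \bar a(x,r)=a(x,r)+w(x,r). $$

\begin{prop}\label{prop: probability}
Let $\alpha>2-b_k$ and $\eps>0$. There are $c_1,r_1>0$ such that if $r_1\leq\rho\leq r$ and $u\geq0$ is subharmonic on $B(x_0,20r)$, then
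$$ \omega\big\{y\in B(x_0,r):\ a(y,\rho)<c_1(\rho/r)^\alpha\,\bar a(x_0,r)\big\}\leq\eps\,\omega(B(x_0,20r)). $$
\end{prop}

\begin{proof}
Write $M=\omega(B(x_0,20r))$ and fix $\alpha'\in(2-b_k,\alpha)$.
Take $m$, and the notion of a steep scale, from Lemma \ref{lem: one step} applied with $\alpha'$ and a small $\delta$ to be chosen.
Let $r_1=8^m$.

We first bound the loss at steep scales.
Let $\xi(y,t)=\log^+\big(a(y,t)/a(y,t/2)\big)$.
By \eqref{eqn: harnack} and then \eqref{eqn: mass},
$$ e^{\xi(y,t)}\leq C\Big(1+\frac{t^{2-k}\omega(B(y,2t))}{a(y,t/2)}\Big)\leq C\,\frac{\omega(B(y,2t))}{\omega(B(y,t/4))}. $$
So \eqref{eqn: cover} gives $\sum_{y\in B(x,t)}\omega(y)\xi(y,t)^2\leq C\omega(B(x,4t))$.
By Cauchy--Schwarz and Lemma \ref{lem: one step}, for $x\in B(x_0,r)$ and $\rho<t\leq2r$,
\begin{equation}\label{eqn: loss}
\sum_{y\in B(x,t)}\omega(y)\,\xi(y,t)\,\mathbf 1_{\{t\text{ steep at }y\}}\leq C\sqrt\delta\,\omega(B(x,4t)).
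\end{equation}
Let $\Xi(y)$ be the sum of $\xi(y,t)$ over those scales $t\in\{2r,r,r/2,\ldots\}$ that exceed $\rho$ and are steep at $y$.
There are at most $J=\log_2(4r/\rho)$ scales to consider.
For each of them, cover $B(x_0,r)$ by balls $B(x,t)$ such that the balls $B(x,4t)$ have bounded overlap.
Summing \eqref{eqn: loss} gives
$$ \sum_{y\in B(x_0,r)}\omega(y)\Xi(y)\leq C\sqrt\delta\,JM. $$
Choose $\delta$ so small that, by Markov's inequality, $e^{\Xi(y)}\leq(4r/\rho)^{\alpha-\alpha'}$ outside a set of measure $\eps M/2$.

Now fix $y$ and descend through the scales, starting from $t=2r$.
If $t$ is steep at $y$, move to $t/2$.
Otherwise move to a scale $2^{-i}t$ with $1\leq i\leq m$ and $a(y,2^{-i}t)\geq2^{-\alpha'i}a(y,t)$.
Stop at the first scale $t'\leq\rho$.
Then $t'>2^{-m}\rho$ and $a(y,t')\geq(t'/2r)^{\alpha'}e^{-\Xi(y)}a(y,2r)$.
Also $a(y,\rho)\geq c2^{-mk}a(y,t')$.
So outside the exceptional set,
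$$ a(y,\rho)\geq c'(\rho/r)^\alpha a(y,2r), $$
where $c'$ depends on $\alpha$ and $\eps$.

Finally, $a(y,2r)\geq c\,a(x_0,r)$, because $B(y,2r)\supset B(x_0,r)$.
By \eqref{eqn: cover}, we have $\omega(B(y,r))\geq c\eps M$ outside another set of measure $\eps M/2$.
For such $y$, \eqref{eqn: mass} gives $a(y,2r)\geq c\eps\,w(x_0,r)$.
\end{proof}

We now improve the constant error $\eps$ to a power of the ratio of scales.

\begin{thm}\label{thm: moment}
Let $\alpha>2-b_k$. There are $\theta\in(0,\frac12]$ and $C_2,r_2>0$ such that if $r_2\leq r\leq R$ and $u\geq0$ is subharmonic on $B(z,25R)$, then
$$ \sum_{y\in B(z,R)}\omega(y)\,a(y,r)^{-\theta}\leq C_2\big((R/r)^{\alpha}R^{k-2}\big)^{\theta}\,\omega(B(z,25R))^{1-\theta}. $$
\end{thm}

\begin{proof}
Put $V(x,t)=t^{-2}w(x,t)\,\bar a(x,t)^{-\theta}$, with $V=0$ where $w=0$.
The main step is to find $L\geq100$ and $\theta$ such that, for all large $t$ and all $u\geq0$ subharmonic on $B(x_0,20t)$,
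\begin{equation}\label{eqn: contraction}
\sum_{x\in B(x_0,t/2)}V(x,t/L)\leq L^{\alpha\theta}\,V(x_0,t)\,\min_x|B(x,t/2)|.
\end{equation}
Fix $\alpha'\in(2-b_k,\alpha)$, and let $\eps\in(0,1)$ be chosen later.
Write $\rho=t/L$ and $M=\omega(B(x_0,20t))$, so that $t^kV(x_0,t)=M\bar a(x_0,t)^{-\theta}$.
We may assume that $M>0$. Let
$$ Z=\big\{x\in B(x_0,t/2):\ \bar a(x,\rho)<c_3L^{-\alpha'}\bar a(x_0,t)\big\}, $$
where $c_3>0$ is small in terms of $\alpha'$ and $\eps$, but does not depend on $L$.
Since $\rho^{-2}w(x,\rho)=\rho^{-k}\omega(B(x,20\rho))$, the points outside $Z$ contribute at most
\begin{equation}\label{eqn: good}
Cc_3^{-\theta}L^{\alpha'\theta}\,t^kV(x_0,t)
\end{equation}
to the sum in \eqref{eqn: contraction}.

We claim that
\begin{equation}\label{eqn: Z}
\sum_{x\in Z}\rho^{-2}w(x,\rho)\leq C\eps M.
\end{equation}
The points with $\omega(B(x,20\rho))\leq\eps\,\omega(B(x,42\rho))$ contribute at most $C\eps M$.
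For any other $x\in Z$ and any $y\in B(x,20\rho)$, \eqref{eqn: harnack} gives
$$ a(y,\rho)\leq Ca(x,21\rho)\leq C\eps^{-1}\bar a(x,\rho). $$
If $c_3$ is small, all these $y$ lie in the exceptional set of Proposition \ref{prop: probability} for the exponent $\alpha'$ and the radii $\rho,t$.
That set has measure at most $\eps M$, which proves \eqref{eqn: Z}.

Suppose that $Z$ contains a point $x$.
By \eqref{eqn: harnack}, $\bar a(x_0,t)\leq C\bar a(x,\rho)+CL^kw(x_0,t)$.
For small $c_3$ the first term is at most half of the left-hand side, so
$$ \bar a(x_0,t)\leq CL^kt^{2-k}M. $$
Now use $\bar a\geq w$, H\"older's inequality and \eqref{eqn: Z}:
\begin{align*}
\sum_{x\in Z}V(x,\rho)&\leq\big(\rho^{-2}|Z|\big)^\theta(C\eps M)^{1-\theta}
\leq C\sqrt\eps\,L^{2\theta}M\,(t^{2-k}M)^{-\theta}\\
&\leq C\sqrt\eps\,L^{(k+2)\theta}\,t^kV(x_0,t).
\end{align*}
Together with \eqref{eqn: good}, this proves \eqref{eqn: contraction} with $L^{\alpha\theta}$ replaced by
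$$ C_0\big(c_3^{-\theta}K^{\alpha'}+\sqrt\eps\,K^{k+2}\big),\qquad K=L^\theta, $$
where $C_0$ depends only on $\LL$.
First choose $K>1$ with $K^{\alpha-\alpha'}\geq3C_0$.
Then put $\eps=K^{-2(k+2)}$, which fixes $c_3$.
Finally take $L$ so large that $\theta=\log K/\log L$ satisfies $\theta\leq\frac12$ and $c_3^{-\theta}\leq2$.
The factor above is now at most $3C_0K^{\alpha'}\leq L^{\alpha\theta}$, and \eqref{eqn: contraction} follows.

Sum \eqref{eqn: contraction} over $x_0$ in the $t/2$-neighborhood $Y'$ of a set $Y$.
This gives
$$ \sum_{x\in Y}V(x,t/L)\leq L^{\alpha\theta}\sum_{x\in Y'}V(x,t). $$
Choose $j$ such that $\rho=RL^{-j}$ satisfies $r/L<60\rho\leq r$, and iterate $j$ times.
The neighborhoods add up to less than $R$, so
$$ \sum_{x\in B(z,2R)}V(x,\rho)\leq(R/\rho)^{\alpha\theta}\sum_{x\in B(z,3R)}V(x,R)\leq C\big((R/\rho)^{\alpha}R^{k-2}\big)^\theta\omega(B(z,25R))^{1-\theta}, $$
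using $\bar a\geq w$ again.
If $|x-y|<\rho$, then \eqref{eqn: mass} gives $\bar a(x,\rho)\leq Ca(x,40\rho)\leq CL^ka(y,r)$.
Hence the left-hand side is at least $cL^{-k\theta}\sum_{y\in B(z,R)}\omega(y)a(y,r)^{-\theta}$.
\end{proof}

\section{Small support for transitive graphs}

In this section $G$ is a finite connected vertex transitive graph of diameter $D\geq1$ and degree at most $q$.
Constants may also depend on $q$.
Fix $S\subset G$ and a starting vertex $o$, and write $h=h_{o,S}$.
We assume that $o\notin S$, as otherwise $h$ is a point mass.
Let $g(x)$ be the expected number of visits to $x$ before $T_S$, divided by the degree. Then
$$ g=0\ \text{ on }S,\qquad \Delta g=h-\mathbf 1_{\{o\}},\qquad 0\leq g\leq g(o)\leq D, $$
where the last bound holds because $g(o)$ is the effective resistance between $o$ and $S$.

\subsection{Graphs with a periodic quotient}

We first show that $g$ can have a large local mean at only a few points of $S$.

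\begin{lem}\label{lem: count}
Let $N\leq\Aut(G)$ have at most $m$ orbits on vertices, and let $r\geq1$.
Let $\kappa$ be an $N$-invariant Markov kernel on $G$ with $\kappa(x,y)=0$ whenever $\dist(x,y)>r$. Then
$$ \sum_{x\in S}\sum_y\kappa(x,y)g(y)\leq C(m,q)\,r^2\log|G|. $$
\end{lem}

\begin{proof}
Put $\eta=1/|G|$, $F=\sqrt{g+\eta}-\sqrt\eta$ and $\phi=\log(1+g/\eta)$.
Both $F$ and $\phi$ vanish on $S$.
Since $4(\sqrt s-\sqrt t)^2\leq(s-t)(\log s-\log t)$, summation over the edges gives
$$ 4\sum_e|\nabla F(e)|^2\leq-\sum_x\phi(x)\Delta g(x)=\phi(o)\leq C\log|G|. $$

Send mass $\kappa(x,y)$ from $x$ to $y$, divided equally among the geodesics.
The total load on the edges is at most $r|G|$, and the load is $N$-invariant.
The sizes of adjacent vertex orbits differ by a factor of at most $q$.
So every vertex orbit, and hence every edge orbit, has at least $c|G|$ elements.
Thus each edge has load at most $Cr$.
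By Cauchy--Schwarz along the geodesics,
$$ \sum_{x,y}\kappa(x,y)(F(y)-F(x))^2\leq Cr^2\sum_e|\nabla F(e)|^2\leq Cr^2\log|G|. $$
To conclude, restrict to $x\in S$ and use $g\leq2F^2+2\eta$.
\end{proof}

For $H\leq\Aut(G)$, let $m_H$ be the size of the smallest $H$-orbit.
Let $G/H$ be the network whose vertices are the orbits $\bar x=Hx$.
The conductance between two distinct orbits is the number of edges joining them, divided by $m_H$.
Loops do not affect the Laplacian, and we ignore them when comparing networks.

\begin{dfn}
We say that $G$ {\em fibers over} a crystal $\LL$ {\em with width} $\rho\geq1$ if there are groups $H\lhd N\leq\Aut(G)$ and $\Lambda\leq\Z^k$ with the following two properties.
\begin{itemize}
\item Every $H$-orbit has diameter at most $\rho$ in $G$.
\item There is an isomorphism of networks $G/H\cong\LL/\Lambda$ under which $N$ and $\Z^k$ induce the same group of permutations.
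\end{itemize}
\end{dfn}

\begin{prop}\label{prop: fiber}
Let $\LL$ be a crystal of dimension $k$ and let $0<b<b_k$.
If $G$ fibers over $\LL$ with width $\rho$, then there is $A\subset S$ with
$$ |A|\leq C(\rho/D)^b\,|G|\log|G|\qquad\text{and}\qquad h(S\setminus A)\leq C(\rho/D)^c, $$
where $C,c>0$ depend only on $\LL$, $b$ and $q$.
\end{prop}

\begin{proof}
Fix $\alpha\in(2-b_k,2-b)$, and note that $\alpha>1$.
Take $\theta$ and $r_2$ from Theorem \ref{thm: moment}, and put $r=\max\{\rho,r_2\}$.
We may assume that $r\leq D$.

Average $g$ over each $H$-orbit, and lift the result to a $\Lambda$-periodic function $u\geq0$ on $\LL$.
All vertices of one orbit have the same number of neighbors in any other given orbit.
Summing $\Delta g$ over an orbit $\bar x\neq\bar o$ therefore shows that $\omega=h(\bar x)/m_H$ at the lifts of $\bar x$.
For $x\in G$, write $a(x)$ for the value of $a(\cdot,r)$ at any lift of $\bar x$.

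Let $\|\bar x\|$ be the least distance in $\LL$ between a lift of $\bar x$ and a lift of $\bar o$.
Paths lift and project through $G/H$, so
$$ c\|\bar x\|\leq\dist(o,x)\leq C(\|\bar x\|+r). $$
A geodesic of length $D$ carries the centers of at least $D/(2t+1)$ disjoint balls of radius $t$, and these balls have equal size.
Hence
\begin{equation}\label{eqn: volume}
|\{x\in G:\|\bar x\|<t\}|\leq C|G|\,t/D\qquad\text{for }t\geq r.
\end{equation}

For $R\in\{r,2r,4r,\ldots\}$, consider the shell $Y_R=\{x\in G:30R\leq\|\bar x\|<60R\}$.
Choose one lift $z$ of each orbit $\bar z$ with $29R<\|\bar z\|<61R$.
By \eqref{eqn: volume}, the number of these points is at most $C|G|R/(m_HD)$.
The function $u$ is subharmonic on each ball $B(z,25R)$.
In total, the balls $B(z,R)$ contain at least $cR^k$ lifts of each orbit in $Y_R$, and the balls $B(z,25R)$ contain at most $CR^k$ lifts of any orbit, counted with multiplicity.
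Sum Theorem \ref{thm: moment} over $z$ and apply H\"older's inequality:
$$ \frac{R^k}{m_H}\sum_{x\in Y_R}h(x)a(x)^{-\theta}\leq C\big((R/r)^\alpha R^{k-2}\big)^\theta\Big(\frac{|G|R}{m_HD}\Big)^\theta\Big(\frac{R^k}{m_H}\Big)^{1-\theta}. $$
That is, $\sum_{x\in Y_R}h(x)a(x)^{-\theta}\leq C\big(|G|R^{\alpha-1}r^{-\alpha}/D\big)^\theta$.
The shells are empty for $R>CD$.
Since $\alpha>1$, summing over $R$ gives
\begin{equation}\label{eqn: global}
\sum_{x:\,\|\bar x\|\geq30r}h(x)a(x)^{-\theta}\leq C\big(|G|D^{\alpha-2}r^{-\alpha}\big)^\theta .
\end{equation}

Put $\lambda=r^2(D/r)^b/|G|$ and
$$ A=\{x\in S:\ \|\bar x\|<30r\ \text{ or }\ a(x)\geq\lambda\}. $$
By \eqref{eqn: global} and Markov's inequality, $h(S\setminus A)\leq C(r/D)^{\theta(2-\alpha-b)}$.

To bound $|A|$, define a Markov kernel $\kappa$ as follows.
From $x$, choose a uniform point in the ball of radius $r$ around a lift of $\bar x$, project it to $G/H$, and choose a uniform vertex of the resulting orbit.
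Then $a(x)=\sum_y\kappa(x,y)g(y)$.
The kernel is $N$-invariant and has range at most $Cr$, and the number of $N$-orbits is determined by $\LL$.
By \eqref{eqn: volume} and Lemma \ref{lem: count},
$$ |A|\leq C|G|r/D+C\lambda^{-1}r^2\log|G|\leq C(r/D)^b|G|\log|G|. \qedhere $$
\end{proof}

\subsection{Graphs of large diameter}

We use the following case of the structure theorem of Tessera and Tointon \cite[Section 2]{TT}.

\smallskip
{\em If $G$ is a finite connected vertex transitive graph with $|G|\leq D^q$, and $D$ is large in terms of $q$, then there is $H_0\lhd\Aut(G)$ whose orbits have diameter at most $\sqrt D$, such that $\Aut(G)/H_0$ has a nilpotent subgroup of step and index at most $C(q)$.}
\smallskip

The square root bound for commutators in the next proof is due to Breuillard and Tointon \cite{BT}. We repeat the argument in the form needed here.

\begin{lem}\label{lem: structure}
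For every $q$ there is a finite list of crystals such that every $G$ with $|G|\leq D^q$ and $D$ large fibers over one of them with width $C(q)\sqrt D$.
\end{lem}

\begin{proof}
Here constants depend only on $q$.
Let $N_0\leq\Aut(G)$ be the preimage of the nilpotent subgroup.
It has boundedly many orbits.
Choose a connected set $T\ni o$ containing exactly one vertex of each.
For each vertex $y$ adjacent to $T$, choose $s_y\in N_0$ with $y\in s_yT$.
Let $\Sigma$ be the set of these elements, so $|\Sigma|\leq C$, and put $N=\langle H_0,\Sigma\rangle$.
By induction on the distance from $T$, every vertex lies in $\gamma T$ for some product $\gamma$ of at most $D$ elements of $\Sigma$.
So $T$ is also a set of representatives for the $N$-orbits.
Moreover, every element of $N$ is such a product times an element of the stabilizer $N_o$.

The function $\ell(\gamma)=\dist(o,\gamma o)$ is symmetric and subadditive.
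It is at most $C$ on $\Sigma$, at most $\sqrt D$ on $H_0$, and zero on $N_o$.
Let $N^{(j)}$ be the preimage in $N$ of the $j$th term of the lower central series of $N/H_0$.
Modulo $N^{(j+1)}$, the $j$-fold commutator is multiplicative in each variable.
So for $j\geq2$, each element of $N^{(j)}$ is congruent to a product of boundedly many terms
$$ [\sigma,s_2,\ldots,s_j]\qquad\text{and}\qquad[s_1,s_2,\ldots,s_j]^n, $$
where $\sigma\in N_o$, $s_i\in\Sigma$ and $0\leq n\leq D$.
Write $n=n_1n_2+n_3$ with $0\leq n_i\leq\sqrt D+1$.
A term of the second kind is congruent to $[s_1^{n_1},s_2^{n_2},s_3,\ldots,s_j]\,[s_1^{n_3},s_2,\ldots,s_j]$.
Thus each coset of $N^{(j+1)}$ in $N^{(j)}$ contains an element with $\ell\leq C\sqrt D$.
Since $N^{(j)}=H_0$ for $j>C$, we get $\ell\leq C\sqrt D$ on all of $N^{(2)}$.

Let $H=N^{(2)}\prod_{t\in T}N_t$, where $N_t$ is the stabilizer of $t$.
Since $N/N^{(2)}$ is abelian, $H$ is a normal subgroup of $N$, and it contains every vertex stabilizer of $N$.
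We have $\ell\leq2|T|$ on $N_t$, so $\ell\leq C\sqrt D$ on $H$.
By normality, every $H$-orbit is an $N$-translate of an orbit meeting $T$, and so has diameter at most $C\sqrt D$.
The abelian group $N/H$ acts freely on the vertices of $G/H$, with $|T|$ orbits.

Replace each edge of $G/H$ by two oppositely oriented edges of half the conductance, and add two loops at each vertex.
This does not change the Laplacian, and $N/H$ now acts freely on edges as well.
So $G/H$ is a connected covering, with abelian deck group, of a network $Y$ on $|T|$ vertices.
Hence $G/H=\LL/\Lambda$, where $\LL$ is the maximal abelian cover of $Y$.
Its deck group is $H_1(Y,\Z)=\Z^k$ with $k\geq2$, and $\Z^k/\Lambda=N/H$.

Finally, $Y$ has boundedly many vertices and edges.
The ratio of the sizes of two adjacent $H$-orbits is a ratio of two integers between $1$ and $q$.
So the conductances of $Y$ belong to a finite set, and there are finitely many possibilities for $\LL$.
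\end{proof}

\begin{thm}\label{thm: transitive}
For every $q$ and every $0<\beta<b_\infty/2$ there are $C,c>0$ such that the following holds.
Let $G$ be a finite connected vertex transitive graph of degree at most $q$ and diameter $D$, with $|G|\leq D^q$.
Then for every $S\subset G$ and $y\in G$ there is $A\subset S$ with
$$ |A|\leq C\,|G|\,D^{-\beta}\qquad\text{and}\qquad h_{y,S}(A)\geq1-CD^{-c}. $$
In particular, this holds with $\beta=0.43$.
\end{thm}

\begin{proof}
We may assume that $D$ is large.
Apply Lemma \ref{lem: structure}, and then Proposition \ref{prop: fiber} with some $b\in(2\beta,b_\infty)$ and $\rho=C\sqrt D$.
The factor $\log|G|\leq q\log D$ is absorbed because $b/2>\beta$.
The last sentence follows from \eqref{eqn: binf}.
\end{proof}

Some restriction on the degree is necessary.

\begin{exm}
Let $G$ be the Cayley graph of $\Z/n\Z\times\Z/n^3\Z\times\Z/2\Z$ generated by $(0,0,1)$ and all the elements $(\pm1,j,0)$.
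Then $|G|=2n^4$ and $D$ is of order $n$.
Start at the identity, and let $S$ be the half of $G$ where the last coordinate is $1$.
The hitting time is geometric with mean $2n^3+1$.
Given its value, the first two coordinates perform a random walk that, for odd $n$, mixes in $O(n^2)$ steps.
So for odd $n$, the harmonic measure is within $o(1)$ of the uniform measure on $S$ in total variation.
\end{exm}

\section{The sharp exponent for tori and for $\Z^d$}

Recall that $s_d=d-b_d$.

\begin{thm}\label{thm: torus}
Let $d\geq2$ and $G=(\Z/n\Z)^d$.
\begin{enumerate}
\item If $s>s_d$, there are $C,c>0$ such that for all $n$, $S\subset G$ and $y\in G$, some $A\subset S$ satisfies $|A|\leq Cn^s$ and $h_{y,S}(A)\geq1-Cn^{-c}$.
\item If $s<s_d$, there is $c>0$ such that for all large $n$, some $S\subset G$ satisfies $h_{0,S}(A)\leq1-c$ for every $A$ with $|A|\leq n^s$.
\end{enumerate}
\end{thm}

\begin{proof}
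The torus fibers over $\Z^d$ with width $1$, so (1) follows from Proposition \ref{prop: fiber}.

For (2) we discretize a nearly extremal domain, using strong approximation as in \cite{La}.
This requires the boundary to have substantial capacity at scales just above the lattice spacing, which we deduce from Theorem \ref{thm: moment}.

Fix a small $\eta\in(0,\frac14)$.
Take a domain $\Omega\subset B(0,\frac14)\subset\R^d$ containing $0$ whose harmonic measure $\omega$ from $0$ has dimension greater than $s_d-\eta$.
The Green function $u$ of $\Omega$, suitably normalized, extends to a non-negative subharmonic function on $\R^d\setminus\{0\}$.
Its Riesz measure is $\omega$, and it vanishes $\omega$-almost everywhere.
The set where $\limsup_{\rho\to0}\rho^{\eta-s_d}\omega(B(z,\rho))=\infty$ has dimension at most $s_d-\eta$, so it does not have full measure.
Hence there is a compact set $E\subset\partial\Omega$ with $p:=\omega(E)>0$, on which $u=0$ and
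\begin{equation}\label{eqn: frostman}
\omega(B(z,\rho))\leq C\rho^{s_d-\eta}\qquad\text{for all }z\in E,\ \rho>0.
\end{equation}
From now on, constants may depend on $\Omega$, $E$ and $\eta$. Let $r$ be a small power of $\frac12$.

\smallskip
{\em Step 1: a lower bound on $\omega$.}
Put $\alpha=2-b_d\geq1$.
For $z\in E$, Jensen's formula and \eqref{eqn: frostman} give
$$ a(z,\rho)\leq C\int_0^\rho\omega(B(z,t))\,t^{1-d}\,dt\leq C\rho^{\alpha-\eta}. $$
Apply Theorem \ref{thm: moment} in $\R^d$, with exponent $\alpha+\eta$, on finitely many fixed balls covering $E$.
By Markov's inequality, $a(z,r)\geq cr^{\alpha+\eta}$ on a set $E_r\subset E$ with $\omega(E_r)\geq\frac34p$.
For $\rho=r^{1+3\eta}$ we have $a(z,\rho)=o(r^{\alpha+\eta})$.
So \eqref{eqn: harnack} gives
$$ \omega(B(z,2r))\geq cr^{\alpha+\eta-2}\rho^d=cr^{s_d+(3d+1)\eta}\qquad\text{for }z\in E_r. $$
Therefore $E_r$ meets at most $Cr^{-s_d-(3d+1)\eta}$ dyadic cubes of side $r$.

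\smallskip
{\em Step 2: thick cubes.}
Put $\gamma=d-\frac32$ and $K=12d+9$.
Call a dyadic cube $Q$ of side $l(Q)$ {\em thick} if $r^{1+K\eta}\leq l(Q)\leq r$ and $E\cap Q$ carries a probability measure $\nu$ with
$$ \nu(Q')\leq(l(Q')/l(Q))^{\gamma}\qquad\text{for all dyadic }Q'\subset Q. $$
We claim that for small $r$ the thick cubes cover a part of $E$ of measure at least $p/2$.

If not, the uncovered part $F$ of $E_r$ has measure at least $p/4$.
By Step 1, some dyadic cube $Q_0$ of side $r$ has $\omega(F\cap Q_0)\geq cr^{s_d+(3d+1)\eta}$.
Put $\zeta=s_d-\eta-\gamma>\frac14$.
By \eqref{eqn: frostman}, every cube satisfies $\omega(F\cap Q)/l(Q)^\gamma\leq Cl(Q)^\zeta$.
So this ratio attains its maximum over dyadic $Q\subset Q_0$.
Comparing the maximizer $Q$ with $Q_0$ gives $l(Q)^\zeta\geq cr^{\zeta+(3d+2)\eta}$, and hence $l(Q)\geq r^{1+K\eta}$ for small $r$.
By maximality, the normalized restriction of $\omega$ to $F\cap Q$ shows that $Q$ is thick.
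This contradicts the definition of $F$, and proves the claim.

If $Q$ is thick, the Green potential of $\nu$ in the concentric cube $5Q$ is at most $Cl(Q)^{2-d}$ everywhere, since $\gamma>d-2$.
It is at least $cl(Q)^{2-d}$ on $3Q$.
By the maximum principle, there is $c_0>0$ such that Brownian motion started in $3\overline Q$ hits $E\cap\overline Q$ before leaving $5Q$ with probability at least $c_0$.

\smallskip
{\em Step 3: the discrete set.}
Given a large $n$, choose $r$ so that $r^{1+K\eta}$ is comparable to $(\log n)^2/n$.
Let $S$ be the set of $x\in\Z^d$ such that $x/n\in2Q$ for some thick cube $Q$, viewed as a subset of the torus.
Run the walk $X$ on $\Z^d$ from $0$ in continuous time, with each coordinate jumping at rate $1$.
By the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}, it can be coupled with a Brownian motion $W$ so that, with probability $1-o(1)$,
\begin{equation}\label{eqn: kmt}
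|X_{n^2t}/n-W_t|\leq C(\log n)/n\qquad\text{until $W$ leaves the unit ball.}
\end{equation}
This error is much smaller than the side of any thick cube.

Let $\tau$ be the exit time of $W$ from $\Omega$, and let $\sigma$ be its hitting time of the union of the cubes $3\overline Q$ with $Q$ thick.
Let $\tau_r\leq\sigma$ be the first time that $W$ is within $2\sqrt d\,r$ of $\partial\Omega$.
As $r\to0$ we have $\tau_r\uparrow\tau$.
So there are events $\mathcal E_r$, determined by $W$ up to time $\tau_r$, that differ from $\{W_\tau\in E\}$ with probability $o(1)$.
By Step 2,
$$ \PP[\mathcal E_r,\ \sigma\leq\tau]\geq p/2-o(1). $$
On this event choose a thick $Q$ with $W_\sigma\in3\overline Q$.
By the strong Markov property, with conditional probability at least $c_0$, the path $W$ goes on to hit $E\cap\overline Q$ before leaving $5Q$.
If it does, then $W_\tau\in5Q$.
If also \eqref{eqn: kmt} holds, then the walk first hits $S$ during this part of the path, so $X_{T_S}/n\in6Q$.
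It does so before leaving the ball of radius $n/2$, so the hitting point is the same on the torus.
We conclude that
$$ \PP\big[W_\tau\in E,\ |X_{T_S}/n-W_\tau|\leq Cr\big]\geq c_0p/2-o(1). $$

Let $A\subset S$. By \eqref{eqn: frostman}, the probability that $W_\tau$ lies in $E$ and within $Cr$ of $A/n$ is at most $C|A|r^{s_d-\eta}$.
Hence
$$ h_{0,S}(S\setminus A)\geq c_0p/2-C|A|r^{s_d-\eta}-o(1). $$
Taking $\eta$ so small that $s<(s_d-\eta)/(1+K\eta)$ proves (2).
\end{proof}

\begin{cor}\label{cor: Zd}
Let $d\geq2$ and $s>s_d$. There are $C,c>0$ such that for every $S\subset\Z^d\cap B(0,n)$ and every $y\in\Z^d$, some $A\subset S$ satisfies
$$ |A|\leq Cn^s\qquad\text{and}\qquad h_{y,S}(S\setminus A)\leq Cn^{-c}. $$
The same holds for harmonic measure from infinity.
The first assertion fails for every $s<s_d$.
\end{cor}

\begin{proof}
Place $S$ in the torus of side $20n$, write $h'$ for harmonic measure there, and fix $y_0$ with $|y_0|=5n$.
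Let $\pi(x,z)$ be the probability that the walk from $x\in S$ exits $B(0,2n)$ at $z$ before returning to $S$.
It is the same in both graphs.
For $y$ outside $B(0,4n)$, in either graph, path reversal shows that the harmonic measure of $x$ from $y$ equals $\sum_z\pi(x,z)\mathcal G(z,y)$.
Here $\mathcal G(z,y)$ is the expected number of visits to $y$ before $T_S$.
By the Harnack inequality in $B(0,4n)\setminus B(0,n)$, the values $\mathcal G(z,y)$ at the different exit points $z$ are comparable.
So in $\Z^d$, the law of $X_{T_S}$ from such a $y$, conditioned on $T_S<\infty$, is at most $Ch'_{y_0,S}$.
Letting $y\to\infty$ gives the same bound for harmonic measure from infinity.

For $y\in B(0,4n)$, the Markov property at the exit time of this ball gives $h_{y,S}\leq h'_{y,S}+Ch'_{y_0,S}$.
In all cases, Theorem \ref{thm: torus}(1) now provides $A$.
Sharpness follows from the proof of Theorem \ref{thm: torus}(2), which applies in $\Z^d$ as well.
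\end{proof}

We have not determined the best absolute exponent in Theorem \ref{thm: transitive}.
By that theorem and Theorem \ref{thm: torus}(2), it lies between $b_\infty/2$ and $b_\infty$.
The factor $2$ comes from the scales below $\sqrt D$, where $G$ may look like a non-abelian nilpotent group.

\begin{ques}
Does Theorem \ref{thm: transitive} hold for every $\beta<b_\infty$?
\end{ques}

\end{document}
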